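\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T^2}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Rough contact sets and the no-slip paradox for thin films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the thin-film equation $\pa_t h+\dv(h^n\na\Delta h)=0$ on a
two-dimensional substrate. For $n\ge3$, which includes the no-slip case $n=3$,
the support of a solution with finite dissipation is expected to stay fixed.
We show that this is false for weak solutions when $3\le n<4$: we construct a
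continuous solution, satisfying the energy inequality, which starts from a drop
at rest and wets the whole substrate. The liquid travels through a hierarchy of
thin channels, and the force that drives it is moved onto a rough null set where
the film touches the solid. The range is sharp, since the support is always
fixed when $n\ge4$.
\end{abstract}

\section{Introduction}

The spreading of a liquid over a solid governs coating, printing and
lubrication. For a thin viscous layer driven by surface tension, the usual
model is the following. We set it on the torus $\T=\mathbb R^2/\mathbb Z^2$.
\begin{description}
\item[i)] The height $h\ge0$ and the flux $\mathbf j$ satisfy
$\pa_th+\dv\mathbf j=0$.
\item[ii)] The flux is given by the lubrication law $\mathbf j=-h^n\na p$.
\item[iii)] Where the solid is wet, the pressure is $p=-\Delta h$.
\end{description}
Together, these give the thin-film equation
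\begin{equation}\label{TF}
\pa_th+\dv(h^n\na\Delta h)=0 .
\end{equation}
The no-slip condition corresponds to $n=3$, and slip to $n<3$.

The no-slip model leads to a well-known paradox, due to Huh and Scriven
\cite{HS}: \emph{a contact line cannot move without dissipating an infinite
amount of energy}. Indeed, a straight front $h=(t-x_1)_+^\beta$ dissipates at
the rate $\int|\mathbf j|^2h^{-n}=\int h^{2-n}$, which diverges if $n\ge3$ and
$\beta\ge1$. This has led to the conjecture that, for $n\ge3$, the support of a
solution is constant in time.

Fluid-solid interaction has a similar paradox. A disc cannot reach a flat wall
in finite time, because the drag in the gap diverges too fast \cite{He,Hi}.
G\'erard-Varet and Hillairet \cite{GH} showed that this divergence depends on the
regularity of the geometry. Using quasistationary fields adapted to the gap,
they proved that a $C^{1,\alpha}$ body falling vertically does collide if
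$\alpha<1/2$, and only then.

\emph{Our purpose is to find
exactly when roughness removes the paradox for the contact line.} The computation above suggests the
answer. A front with $1/2<\beta<1$ still has finite surface energy, and its
dissipation can be made finite precisely when $n<4$. Such a front does not solve
\eqref{TF}, however. To obtain a true solution, we shall use roughness in both
horizontal directions.

\medskip
We first recall what is known. Weak solutions were constructed in one dimension
by Bernis and Friedman \cite{BF}; see \cite{DGG} for higher dimensions.
Spreading solutions of source type exist only for $n<3$ \cite{BPW,FB}. In one
dimension, the support is known to be constant for $n\ge4$ \cite{BF,BBD}, and
the logarithmic slowing of a drop as the slip length vanishes is studied in
\cite{GO,DM}. The conjecture for $n\ge3$ is recalled, in any dimension, by De
Nitti and Fischer \cite{DF}. Kn\"upfer and Vel\'azquez state it in one dimension
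in the form ``finite dissipation implies fixed support'', and prove it for
profiles with almost linear growth \cite[Conjecture 3.1, Theorem 3.2]{KV}. We
know of no earlier solution with $n\ge3$, finite dissipation and a moving
support.

We use the two-dimensional form of the weak solutions of \cite{BF,BBD}.

\begin{definition}
A \emph{weak solution} is a nonnegative function
$h\in C([0,T]\times\T)\cap L^\infty(0,T;H^1(\T))$ such that, on the open set
$\mathcal P=\{h>0,\ 0<t<T\}$, one has $\na\Delta h\in L^2_{loc}(\mathcal P)$,
\[
\iint_{\mathcal P}h^n|\na\Delta h|^2<\infty,\qquad\text{and}\qquad
\iint h\,\pa_t\psi+\iint_{\mathcal P}h^n\na\Delta h\cdot\na\psi=0
\]
for all $\psi\in C_c^\infty((0,T)\times\T)$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{th1}{\bf (Spreading without slip)}

Let $3\le n<4$ and $T>0$. There is a weak solution of \eqref{TF} such that:
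\begin{description}
\item[i)] $h(0,\cdot)$ is supported in the disc $\{|x|\le1/4\}$, and
$\Delta h(0,\cdot)$ is constant on $\{h(0,\cdot)>0\}$;
\item[ii)] for every $t\in(0,T]$, $h(t,\cdot)>0$ almost everywhere on $\T$;
\item[iii)] for every $t\in[0,T]$,
\[
\frac12\int|\na h(t)|^2+\int_0^t\!\!\int_{\{h>0\}}h^n|\na\Delta h|^2
\ \le\ \frac12\int|\na h(0)|^2 .
\]
\end{description}
\end{theorem}

By i), the initial drop is also a stationary weak solution. Hence the energy
inequality iii) does not ensure uniqueness either. The range of exponents cannot
be enlarged:

\begin{theorem}\label{th2}{\bf (Link between pinning and mobility)}

Let $n\ge3$. All weak solutions of \eqref{TF} have a support independent of time
if and only if $n\ge4$.
\end{theorem}

The ``if'' part is a short extension of the one-dimensional result. The new
part is Theorem \ref{th1}, and we should be clear about its scope. Our solution
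is pinned to the solid on a closed null set, where no contact angle is
prescribed, and the energy inequality is asserted from the initial time only.
The theorem does not decide the conjecture in smaller classes, such as entropy
solutions with zero contact angle, nor in one dimension. It shows that on a
two-dimensional substrate the equation and the energy inequality alone do not
imply the paradox.

\medskip
The proof has two parts. We first let the drop spread under an external
pressure $f\ge0$. We prescribe a path of geometries and
estimate the quasistationary fields attached to it. We then concentrate $f$ on
smaller and smaller discs. Points have zero capacity in the plane, so a small
force on a tiny disc is enough to push the film down to the solid. In the limit
$f$ is carried by $\{h=0\}$, and it disappears from the equation. The capacity
mechanism is the one found by Cioranescu and Murat \cite{CM}. The use of
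subsolutions, and of energy stored in rough initial data, follows the convex
integration scheme of De Lellis and Sz\'ekelyhidi \cite{DS}.

Section 2 proves a stability property for rough perturbations of the mobility.
Section 3 removes the external pressure. Section 4 builds the forced motion and
proves both theorems. The estimates on the channels are in the appendix.

\section{Stability properties for rough mobilities}

We identify $\T$ with $[-1/2,1/2)^2$ and set
\[
B=\{|x|\ge1/4\},\qquad \Sigma=\{0\}\times B,\qquad
\mathcal O=([0,T]\times\T)\setminus\Sigma .
\]

\begin{definition}
A pair $(h,p)$ of smooth functions on $\mathcal O$ is \emph{admissible} if:
\begin{description}
\item[i)] $h>0$ on $\mathcal O$, $h$ extends continuously by $0$ to $\Sigma$,
and $\pa_th=\dv(h^n\na p)$;
\item[ii)] there is a constant $p_*$ such that, for each compact
$K\subset\T\setminus B$, one has $p=p_*$ on $[0,s]\times K$ for some $s>0$;
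\item[iii)] for all $t\in(0,T]$,
\begin{equation}\label{margin}
\mathcal M(t):=\frac12\int(p_*-p(t))\,h(t)-\int_0^t\!\!\int h^n|\na p|^2>0 .
\end{equation}
\end{description}
Its \emph{force} is $f=p+\Delta h$. It is a \emph{subsolution} if $f\ge0$.
\end{definition}

The mass $\int h$ of an admissible pair is constant. For $t>0$ we have
$\int ph=\int|\na h|^2+\int fh$, so that a subsolution satisfies
\begin{equation}\label{subenergy}
\frac12\int|\na h(t)|^2+\int_0^t\!\!\int h^n|\na p|^2\le\frac{p_*}2\int h(0).
\end{equation}

We call a function \emph{initially steady} if it does not depend on $t$ on some
interval $[0,s]$, $s>0$. For a sequence of functions, $s$ must be the same for
all terms. By i) and ii), $h$ and $f$ are initially steady on compact subsets of
$\T\setminus B$. A \emph{cut-off at $\Sigma$} is a smooth, initially steady
function $\chi:[0,T]\times\T\to[0,1]$ which equals $1$ near $\Sigma$.

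The next proposition allows changes of $h$ that are large in amplitude, provided
they occur on small sets.

\begin{proposition}\label{stab}
Let $(h,p)$ be admissible with force $f$, and let $\chi$ be a cut-off at
$\Sigma$. Let $w_j\in C^\infty([0,T]\times\T)$ and $c_j\in C^\infty([0,T])$ be
initially steady sequences such that:
\begin{description}
\item[a)] $w_j$ is bounded in $L^\infty(0,T;L^\infty\cap H^1)$, and
$h-w_j\ge c>0$ on $\supp(1-\chi)$;
\item[b)] $w_j\to0$ in $L^\infty(0,T;L^4)$, $\pa_tw_j\to0$ in
$L^4(0,T;W^{-1,4})$, and $c_j\to0$ uniformly.
\end{description}
Then there are smooth functions $v_j$, vanishing for small $t$ and tending to
$0$ uniformly, such that for large $j$ the pair
\[
h_j=h-(1-\chi)w_j+v_j,\qquad p_j=p-\Delta v_j+c_j
\]
is admissible. Its constant is $p_*+c_j(0)$, and its force is
\begin{equation}\label{newforce}
f_j=f-\Delta w_j+c_j+\Delta(\chi w_j).
\end{equation}
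\end{proposition}

\noindent{\bf Proof of the proposition.}
Put $g_j=h-(1-\chi)w_j$. Choose $s>0$ so that on $[0,s]$ the functions
$w_j,c_j,\chi$ are steady and $p=p_*$ near $\supp(1-\chi)$. For $t\le s$ we then
have $\pa_tg_j=\pa_th$ and $g_j^n\na p=h^n\na p$, and we take $v_j=0$. On
$[s,T]$, a) gives constants such that $0<a_-\le g_j^n\le a_+$ for all $j$.

\medskip
\emph{Step 1: The linear problem.} We use the argument of Meyers \cite{Me}. Let
\[
X_r=\{v\in L^r(s,T;W^{3,r}):\ \pa_tv\in Y_r,\ v(s)=0\},\qquad
Y_r=L^r(s,T;W^{-1,r}).
\]
By maximal regularity, $\pa_t+a_+\Delta^2$ is an isomorphism from $X_r$ onto
$Y_r$ for $1<r<\infty$. The operator
$a_+\na\Delta(\pa_t+a_+\Delta^2)^{-1}\dv$ is therefore bounded on $L^4$. By
Plancherel's theorem its norm on $L^2$ is at most $1$. By interpolation, there
is $r\in(2,4)$ such that its norm on $L^r$, multiplied by $1-a_-/a_+$, is less
than $1$. A Neumann series shows that
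$\pa_t+\dv(g_j^n\na\Delta\,\cdot):X_r\to Y_r$ is invertible, uniformly in $j$.

Since $3-6/r>0$, the space $X_r$ embeds in a space of H\"older functions on
$[s,T]\times\T$. It also embeds in $C([s,T];H^1)$. As $\na p$ is bounded on
$[s,T]\times\T$, Gronwall's lemma gives the same uniform invertibility for
\[
\mathcal L_jv=\pa_tv+\dv(g_j^n\na\Delta v)-\dv(ng_j^{n-1}v\na p).
\]

\emph{Step 2: The nonlinear problem.} The equation
$\pa_th_j=\dv(h_j^n\na p_j)$ reads
\[
\mathcal L_jv=\pa_t\big((1-\chi)w_j\big)+\dv\big((g_j^n-h^n)\na p\big)
+\dv\mathcal R_j(v),
\]
where
\[
\mathcal R_j(v)=\big((g_j+v)^n-g_j^n-ng_j^{n-1}v\big)\na p
-\big((g_j+v)^n-g_j^n\big)\na\Delta v .
\]
The first two terms on the right tend to $0$ in $Y_r$, by b). On a ball of small
radius $\rho$ in $X_r\subset L^\infty$, the map $\mathcal R_j$ is Lipschitz into
$L^r$ with constant $C\rho$, and $\mathcal R_j(0)=0$. The contraction principle
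gives solutions $v_j\to0$ in $X_r$.

For fixed $j$, the coefficient $h_j^n$ is continuous and positive. Freezing
coefficients gives $v_j\in X_{r'}$ for all finite $r'$, so that $\na v_j$ is
H\"older continuous. Schauder estimates then show that $v_j$ is smooth. This
includes the time $t=s$, because the equation also holds before it.

\medskip
\emph{Step 3: The margin.} For $t\le s$, $(h_j,p_j)$ has the same margin
\eqref{margin} as $(h,p)$, since $h_j-h$ is supported where $p=p_*$. For
$t\ge s$,
\[
\int(p_*+c_j(0)-p_j)h_j=\int(p_*-p)h_j+(c_j(0)-c_j)\int h_j
-\int\na v_j\cdot\na h_j ,
\]
and this tends to $\int(p_*-p)h$ uniformly in $t$. Moreover
$h_j^n|\na p_j|^2\to h^n|\na p|^2$ in $L^1((s,T)\times\T)$. So the margins
converge uniformly on $[s,T]$, where $\mathcal M$ has a positive minimum.
Formula \eqref{newforce} is immediate. \hfill$\square$

\section{Weak solutions}

In this section we reduce Theorem \ref{th1} to the construction of one
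subsolution.

\begin{proposition}\label{reduce}{\bf (Removal of the force)}

Assume that there is a subsolution on $[0,T]$ with $h<1$ and $f\ge1$. Then there
is a weak solution with properties i), ii), iii) of Theorem \ref{th1}.
\end{proposition}

Fix a smooth radial probability density $\varrho$ on $\mathbb R^2$, positive
exactly on the open unit disc, and put $\varrho_r=r^{-2}\varrho(\cdot/r)$. A
\emph{tube} is a function
\[
\tau(t,x)=\mu(t)\,\varrho_{r(t)}(x-X(t)),\qquad \supp\tau\cap\Sigma=\emptyset,
\]
whose mass $\mu>0$, radius $r\in(0,1/4)$ and centre $X$ are smooth on $[0,T]$
and initially steady. We first show how to replace a tube by thinner ones, on
which the film is as low as we wish.

\begin{lemma}\label{tube}
Let $(h,p)$ be admissible with force $f$. Let $\tau$ be a tube,
$0<y<\min_{\supp\tau}h$, and let $\mathcal V$ be a neighbourhood of $\Sigma$.
For small $\eps$ there are admissible pairs $(h_\eps,p_\eps)$, with the same
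$p_*$, whose force is
\[
f-\tau+\sum_i\tau_i+e_\eps .
\]
Here the $\tau_i$ are finitely many tubes supported in $\supp\tau$, and $e_\eps$
is supported in $\mathcal V$ and tends to $0$ uniformly. Moreover $h_\eps\to h$
in $L^\infty(0,T;L^1)$ and, uniformly as $\eps\to0$,
\[
h_\eps\le h+o(1)\ \text{everywhere},\quad
h_\eps=h+o(1)\ \text{off }\supp\tau,\quad
h_\eps=y+o(1)\ \text{on }\supp\tau_i .
\]
\end{lemma}

\noindent{\bf Proof of the lemma.}
Write $z=(x-X(t))/r(t)$, and let $\mathbf b=X'+r'z$ be the velocity of the tube.
Let $z_i$ be the points of $\eps\mathbb Z^2$ with $|z_i|\le1-\eps$, and set
\[
\alpha_i=\frac{\varrho(z_i)}{\sum_k\varrho(z_k)}\in(0,C\eps^2],\qquad
A_i(t)=\frac{h(t,X+rz_i)-y}{\mu(t)},\qquad
r_i(t)=\frac\eps2\,e^{-2\pi A_i(t)/\alpha_i}.
\]
The $A_i$ are initially steady, bounded in $C^1$, and bounded below by a
positive constant. Define
\[
\tau_i=\mu r^{-2}\alpha_i\,\varrho_{r_i}(z-z_i),\qquad
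\tilde\tau=\mu r^{-2}\sum_i\alpha_i\,\varrho_{\eps/2}(z-z_i).
\]

We first pass from $\tau$ to $\tilde\tau$. Let $w^1$ be the mean-zero solution
of $-\Delta w^1=\tilde\tau-\tau$. The function
$\sum_i\alpha_i\varrho_{\eps/2}(\cdot-z_i)-\varrho$ is bounded and tends weakly
to $0$, and
\[
\pa_t(\tilde\tau-\tau)=\frac{\mu'}\mu(\tilde\tau-\tau)
-\dv\big(\mathbf b\,(\tilde\tau-\tau)\big).
\]
Since $\Delta^{-1}$ is compact from $L^\infty$ to $C^1$, the functions $w^1$,
$\na w^1$ and $\pa_tw^1$ tend to $0$ uniformly.

We then shrink each disc. Let $U_\rho$ be the logarithmic potential of
$\varrho_\rho$, with $-\Delta U_\rho=\varrho_\rho$. For $\rho<R$, the function
$U_\rho-U_R$ is radial, nonincreasing and zero for $|z|\ge R$. It is at most
$\frac1{2\pi}\log(R/|z|)$ for $|z|\le R$, and it equals
$\frac1{2\pi}\log(R/\rho)+O(1)$ for $|z|\le\rho$. Also, $\rho\,\pa_\rho U_\rho$
is bounded by $1/2\pi$ and vanishes for $|z|\ge\rho$. Set
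\[
w^2=\mu\sum_i\alpha_i\,(U_{r_i}-U_{\eps/2})(z-z_i),\qquad\text{so that}\qquad
-\Delta w^2=\sum_i\tau_i-\tilde\tau .
\]
The terms of this sum are supported in non-overlapping discs. By the choice of
$r_i$,
\[
0\le w^2\le h-y+O(\eps)\ \text{ on }\supp\tau,\qquad
w^2=h-y+O(\eps)\ \text{ on }\supp\tau_i .
\]
The logarithmic bound gives $\|w^2(t)\|_{L^4}=O(\eps^2)$. An integration by
parts gives $\int|\na w^2|^2\le\mu\sup w^2\le C$. Finally,
\[
\pa_tw^2=\frac{\mu'}\mu w^2-\mathbf b\cdot\na w^2
-2\pi\mu\sum_iA_i'\,(\rho\,\pa_\rho U_\rho)\big|_{\rho=r_i}(z-z_i).
\]
The last sum is bounded, and the area of its support tends to $0$. Hence
$\pa_tw^2\to0$ in $L^\infty(0,T;W^{-1,4})$.

We apply Proposition \ref{stab} to $w=w^1+w^2$ and $c_j=0$, with a cut-off
$\chi$ supported in $\mathcal V\setminus\supp\tau$. On $\supp\chi$ we have
$w=w^1$ and $\Delta w^1=0$. So $e_\eps=\Delta(\chi w^1)$ tends to $0$ uniformly.
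\hfill$\square$

\medskip
\noindent{\bf Proof of Proposition \ref{reduce}.}
We construct subsolutions $(h_m,p_m)$ and numbers $s_m>0$. The force of
$(h_m,p_m)$ will be the sum of a function $f_m^\flat\ge0$ and of finitely many
tubes, with the following properties.
\begin{description}
\item[a)] $f_m^\flat$ is bounded below by a positive constant near $\Sigma$. It
vanishes unless $t\le s_m/2$ and $\dist(x,B)\le s_m/2$.
\item[b)] $h_m<2^{-m}$ on the supports of the tubes and on the box
$\{t\le s_m,\ \dist(x,B)\le s_m\}$.
\item[c)] If $m\ge1$, then $s_m\le T$, and at time $3s_m/4$ the centre $X_*$ of
one of the tubes lies in the connected open set $O_m=\{\dist(x,B)<s_m\}$.
\end{description}
For $m=0$ we take the given subsolution, no tubes, and $s_0=2T+2$.

\medskip
\emph{Step 1: Conversion of the force into tubes.} Choose
$s_{m+1}\le\min(T,s_m/2)$ so that $h_m<2^{-m-1}$ on the corresponding box. Let
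$\chi_0$ be a cut-off at $\Sigma$ supported in
$\{t\le s_{m+1}/2,\ \dist(x,B)\le s_{m+1}/2\}$. The function
$G=(1-\chi_0)f_m^\flat\ge0$ is smooth. For some $s'\in(0,s_{m+1}/2)$ and some
open neighbourhood $U\subset O_m$ of $B$, it is steady on $[0,s']$ and vanishes
on $[0,s']\times U$.

By mollification and Riemann sums, $G$ is a limit in $C^1([0,T]\times\T)$ of
finite sums
\[
\sum_k\eta^2G(t,x_k)\,\varrho_r(x-x_k),
\]
where the $x_k$ form a grid of mesh $\eta\ll r\ll1$. We turn each nonzero term
into a tube. We first alter its centre and radius at times when its mass
vanishes.
\begin{itemize}
\item If $x_k\in U$, the centre rests at a fixed point of $U\setminus B$ until
time $s'/2$. It then moves inside $O_m$ and reaches $x_k$ at time $s'$.
\item If $m\ge1$, after time $s_m/2$ the centre moves inside $O_m$, joins $X_*$
at time $3s_m/4$, and follows it until time $T$. Meanwhile the radius decreases
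enough for the support to stay in $\{h_m<2^{-m}\}$.
\end{itemize}
We add one more term, of zero mass, treated in the same way, with $x_k$ interior
to $B$ and $r$ so small that its disc at $x_k$ lies in $B$. We then increase all
the masses by a sufficiently small positive constant.

This gives an initially steady sequence $G_j\to G$ in $C^1$. Each $G_j$ is a
finite sum of tubes supported in $\{h_m<2^{-m}\}$. Put $c_j=\int(G_j-G)\,dx$,
and let $w_j$ be the mean-zero solution of $-\Delta w_j=G_j-G-c_j$. Apply
Proposition \ref{stab}, with $\chi$ supported where $\chi_0=1$ and $f_m^\flat$
is bounded below. By \eqref{newforce}, the new force consists of the old tubes,
the tubes of $G_j$, and
\[
\chi_0f_m^\flat+\Delta(\chi w_j).
\]
For large $j$ this last function is nonnegative and satisfies a) at rank $m+1$.
The changes in $h_m$ and $p_*$ are uniformly as small as we wish.

\medskip
\emph{Step 2: Refinement of the tubes.} We apply Lemma \ref{tube} once to each
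tube present after Step 1, one after the other, with $y<2^{-m-1}$. Each error
$e_\eps$ is absorbed in the part of the force that is bounded below near
$\Sigma$. Each application raises the height by $o(1)$ at most. So, if the
successive parameters $\eps$ are small enough, the resulting subsolution
$(h_{m+1},p_{m+1})$ satisfies a) and b). The tubes that replace the additional
tube of Step 1 give c).

Up to $o(1)$, the height has changed only where $h_m<2^{-m}$. We can therefore
ensure that
\begin{equation}\label{cauchy}
\|h_{m+1}-h_m\|_{L^\infty}\le2^{1-m},\quad
|p_{*,m+1}-p_{*,m}|\le2^{-m},\quad
\|h_{m+1}-h_m\|_{L^\infty(L^1)}\le2^{-m}l_m ,
\end{equation}
where $l_m=\min_{k\le m}\min\{h_k(t,x):t\ge T/(k+1)\}>0$.

\medskip
\emph{Step 3: Passage to the limit.} By \eqref{cauchy}, $h_m$ converges
uniformly to some $h\ge0$ which vanishes on $\Sigma$, and $p_{*,m}\to p_*$. By
\eqref{subenergy}, $h(t)$ is bounded in $H^1$ for $t\in[0,T]$. Along a
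subsequence, $h_m^{n/2}\na p_m$ converges weakly in $L^2$ to some $\Phi$. Hence
$\pa_th=\dv(h^{n/2}\Phi)$.

The force of $(h_m,p_m)$ is supported in $\{h_m<2^{-m}\}$. So, on any compact
subset of $\{h>0\}$, we have $p_m=-\Delta h_m$ for large $m$. It follows that
$\Phi=-h^{n/2}\na\Delta h$ on $\mathcal P$, and $h$ is a weak solution.

At $t=0$, the same remark gives $-\Delta h(0)=p_*$ on $\{h(0)>0\}$, which proves
i). Testing this equation with $(h(0)-\eta)_+$ and letting $\eta\to0$, we get
$\int|\na h(0)|^2=p_*\int h(0)$. Then iii) follows from \eqref{subenergy} by
lower semicontinuity. Finally, for $t\ge T/(m+1)$,
\[
|\{h(t)=0\}|\le l_m^{-1}\|h(t)-h_m(t)\|_{L^1}\le2^{1-m},
\]
which proves ii). \hfill$\square$

\section{The spreading/no-spreading result}

Let $3\le n<4$ and $\kappa=(4-n)/40$. The subsolution thickens a very thin film
in infinitely many stages, which accumulate at $t=0$. Each stage relies on the
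following proposition, proved in the appendix. It says that a film of thickness
about $\delta$ can be redistributed with pressures much smaller than
$\delta^{-1}$.

\begin{proposition}\label{transfer}{\bf (Transfer of mass)}

Let $a>0$ be small enough in terms of $n$, and $\delta>0$ small enough in terms
of $n$ and $a$. Let $A\subset\T$ be closed and connected, with $|A|\ge1/2$, and
let $A^+$ be its $\delta^{a/2}$-neighbourhood. Let $b_0,b_1$ be smooth, with
\[
b_i\ge\delta\ \text{on }\T,\qquad b_i\le\delta^{1-a}\ \text{on }A^+,\qquad
b_0=b_1\ \text{off }A,\qquad \int b_0=\int b_1 .
\]
Then there is a smooth solution $(g,q)$ of $\pa_sg=\dv(g^n\na q)$ on
$[0,1]\times\T$, with $q=0$ near $s=0$ and $s=1$, such that:
\begin{description}
\item[i)] $g(0)=b_0$, $g=b_0$ off $A^+$, and $g(1)=b_1+\xi$ with
$|\xi|\le\delta/2$ and $|\Delta\xi|\le\delta^{-1+\kappa/2}$;
\item[ii)] $g\ge\delta/2$, $g\le\delta^{1/4}$ on $A^+$, and
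$\Delta g\ge\min(\Delta b_0,\Delta b_1)-\delta^{-1+\kappa/2}$;
\item[iii)] $|q|\le\delta^{-1+\kappa/2}$ and
$\int g^n|\na q|^2\,dx\le\delta^{\kappa/2}$.
\end{description}
For fixed $A$ and $\delta$, the pair $(g,q)$ depends continuously on $(b_0,b_1)$
in $C^\infty$, and $\xi$ lies in a fixed finite-dimensional space of functions
supported in $A^+$.
\end{proposition}

\subsection{Construction of the subsolution}

Fix $a$ as in the proposition, with $a\le\kappa/100$. Put $\lambda=1+a/4$, and
for real $\nu$ let
\[
B_\nu=\{\dist(x,B)\le\lambda^{-\nu}\},\qquad \delta_\nu=\exp(-\lambda^\nu).
\]
Let $h^0\le1/2$ be smooth, zero on $B$, positive elsewhere, and equal to
$\exp(-1/\dist(x,B))$ near $B$. Thus $h^0=\delta_\nu$ on $\pa B_\nu$ for large
$\nu$. Let $\chi_\nu$ be a smooth function with values in $[0,1]$, equal to $1$
on $B_{\nu-1.2}$ and to $0$ off $B_{\nu-1.3}$, with
$\|\chi_\nu\|_{C^l}\le C_l\lambda^{l\nu}$. The \emph{collars}
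\[
Z_\nu=B_{\nu-1.35}\setminus B_{\nu-1.15},\qquad \nu\in\tfrac12\mathbb Z,
\]
are pairwise disjoint. Fix $M\in\frac12+\mathbb N$ with $M\ge2$ and
$\lambda^{-M}\le\kappa/10$.

Below, $k\ge k_0$ is an integer, $k_0$ is large, and $T=2^{-k_0}$. We often use
that any factor $C^k$ is negligible compared with any negative power of
$\delta_k$. Let $I_k=[2^{-k-1},2^{-k}]$, and let $I_k'$ be its middle third. Let
$\theta_k(t)\in[0,1]$ be smooth, equal to $1$ on $I_k$, and supported strictly
between $I'_{k+1}$ and $I'_{k-1}$.

\medskip
\emph{Step 1: One stage.} Choose $F_k$ smooth, of mean zero and supported in
$B_{k-1}$, with $F_k=\delta_k$ on $B_k$, $F_k\ge0$ on $B_{k-1/2}$, and
$\|F_k\|_{C^2}\le C^k\delta_k$. Then $h^0/2+F_k\ge\delta_k/2$ on $\T$.

Suppose that earlier stages have left three functions of mean zero:
\begin{itemize}
\item a remainder $\xi_{k+1}$, as in Proposition \ref{transfer}, supported in
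$B_{k-0.1}$;
\item functions $\bar\gamma_\nu$, for $\nu=k+\frac12$ and $\nu=k+1$, supported
in $\overline{Z_\nu}$, with $|\bar\gamma_\nu|\le h^0/2$ and
$|\Delta\bar\gamma_\nu|\le1$.
\end{itemize}
We apply Proposition \ref{transfer} with $\delta=\delta_{k+1}/4$, $A=B_{k-1}$
and
\[
b_0=h^0+F_{k+1}+\xi_{k+1}+\bar\gamma_{k+1/2}+\bar\gamma_{k+1},\qquad
b_1=h^0+F_k .
\]
Its hypotheses hold, since $A^+\subset B_{k-1.1}$ and
$b_i\le2\delta_{k-2}\le\delta^{1-a}$ there. After rescaling time, we obtain
$(g_k,q_k)$ on $I_k'$ and a remainder $\xi_k$. We extend $q_k$ by $0$ outside
$I'_k$. Set $\Lambda_k=\delta_k^{-1+\kappa/4}$. As
$\lambda^2(1-\kappa/2)<1-\kappa/4$, we have
\begin{equation}\label{stage}
|q_k|+|\Delta\xi_k|+|\Delta\xi_{k+1}|+(\Delta g_k)_-\le\frac{\Lambda_k}2,
\qquad \int_{I_k'}\!\int g_k^n|\na q_k|^2\le\delta_k^{\kappa/3}.
\end{equation}

\emph{Step 2: The collars.} We use two pressures at stage $k$:
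\[
P_k=\chi_k\,(q_k+\theta_k\Lambda_k),\qquad P_{k-M}=-\theta_k\,\chi_{k-M}.
\]
The first drives the transfer and keeps the force positive. The second releases
the energy that pays for it. Their gradients cause a small flow in the collars,
for which we now solve. For $\nu=k$ or $\nu=k-M$, we seek $\gamma_\nu$ with
\begin{equation}\label{collar}
\pa_t\gamma_\nu=\dv\big((h^0+\gamma_\nu)^n\na P_\nu\big)\ \text{ in }Z_\nu,
\qquad\gamma_\nu(0)=0 .
\end{equation}
Writing $h^0+\gamma_\nu=h^0e^u$, we get the first-order equation
\[
\pa_tu=e^{(n-1)u}(V\cdot\na u+W),\qquad V=n(h^0)^{n-1}\na P_\nu,\quad
W=\frac{\dv((h^0)^n\na P_\nu)}{h^0}.
\]
Off $B_{k-1.1}$ we have $\Delta q_k+n\na\log h^0\cdot\na q_k=0$. This has two
consequences. First, $W$ vanishes in $Z_\nu$ outside
$B_{\nu-1.3}\setminus B_{\nu-1.2}$. Second, interior elliptic estimates on discs
of radius $c\lambda^{-2k}$ give
$\|P_k(t)\|_{C^l(Z_k)}\le C_l\delta_k^{-1}$ for every $l$.

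Since $(h^0)^{n-1}\le\delta_{\nu-2}^2$ on $Z_\nu$, in both cases $V$ and $W$ are
$O(\delta_\nu^{1/2})$ in every $C^l(Z_\nu)$. The method of characteristics gives
a smooth solution $u$ for $t\in[0,1]$, which is $O(\delta_\nu^{1/2})$ in every
$C^l$. The characteristics move by $O(\delta_\nu^{1/2})\ll\lambda^{-\nu}$, so
$u$ vanishes near $\pa Z_\nu$. We extend $\gamma_\nu$ by $0$. It has mean zero,
$|\gamma_\nu|\le h^0/2$, $|\Delta\gamma_\nu|\le1$, and it varies only for
$t\in\supp\theta_k$. We call its final value $\bar\gamma_\nu$.

\medskip
\emph{Step 3: Linking the stages.} The $\gamma_\nu$ with non-integer $\nu$ do
not depend on any choice. Steps 1 and 2 define a map
$(\xi_{k+1},\bar\gamma_{k+1})\mapsto(\xi_k,\bar\gamma_k)$, which is continuous
in $C^\infty$. Let $\mathcal K_k$ be the set of pairs that satisfy the
conditions found above for $(\xi_k,\bar\gamma_k)$. It contains $0$. It is
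compact, because $\xi_k$ is bounded in a finite-dimensional space and
$\bar\gamma_k$ is bounded in every $C^l$. Start from $0\in\mathcal K_N$ and let
$N\to\infty$. A diagonal extraction gives a sequence that is consistent for all
$k\ge k_0$.

We now define $p=p_*+\sum_\nu P_\nu$, where $p_*$ is a constant, and
\[
h=\begin{cases}
g_k+\sum_{\nu\le k}\gamma_\nu&\text{on }I_k',\\[2pt]
h^0+F_k+\xi_k+\sum_{\nu\le k}\gamma_\nu&\text{between }I_k'\text{ and }I'_{k-1}.
\end{cases}
\]
The two expressions match smoothly, by the choice of $b_0$ and $b_1$.

Let us check that $\pa_th=\dv(h^n\na p)$. In the collars $Z_k$ and $Z_{k-M}$,
for $t\in\supp\theta_k$, this is \eqref{collar}. Elsewhere, either $(h,p)$
agrees locally with $(g_k,q_k)$ up to a function of time in the pressure, or
$\pa_th$ and $\na p$ both vanish.

The function $h$ is positive for $t>0$, is less than $1$, and tends to $h^0$
uniformly as $t\to0$. On a compact subset of $\T\setminus B$, we have
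$(h,p)=(h^0,p_*)$ for small $t$.

\medskip
\emph{Step 4: Sign of the force and of the margin.} Let $t\in I_k$. The
pressures with integer index are nonnegative, and the others add up to at least
$-2$. By \eqref{stage}, $P_k+\Delta h\ge-C$ on $B_{k-1.1}$. Off this set,
$\Delta h\ge-C$. So $f\ge1$ if $p_*$ is large enough.

Every modification of $h^0$ has mean zero and is supported either inside or
outside $B_{k-3}$. Hence $\int_{B_{k-3}}h\le\delta_{k-3}$. The positive
pressures at time $t$ are supported in $B_{k-3}$ and are at most
$4\Lambda_{k+1}$ in total. On $B_{k-M-1}\setminus B_{k-M}$, we have
$P_{k-M}=-1$ and $h\ge\delta_{k-M}/2$. Therefore
\[
\int(p_*-p)h\ \ge\ c\lambda^{-k}\delta_{k-M}-4\Lambda_{k+1}\delta_{k-3}
\ \ge\ c\lambda^{-k}\delta_{k-M}-\delta_k^{\kappa/5}.
\]
Only the stages $k'\ge k-1$ have begun at time $t$. Stage $k'$ dissipates at
most $\delta_{k'}^{\kappa/3}$ in the transfer,
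$C\delta_{k'-2}^3\delta_{k'}^{-2}$ in $Z_{k'}$, and
$C^{k'}\delta_{k'-M-2}^3$ in $Z_{k'-M}$. Summing,
\[
\int_0^t\!\!\int h^n|\na p|^2\le\delta_k^{\kappa/5}+\delta_{k-M}^2 .
\]
By the choice of $M$, $\delta_k^{\kappa/5}\le\delta_{k-M}^2$. Thus
$\mathcal M(t)>0$ when $k_0$ is large, and $(h,p)$ is a subsolution.

Proposition \ref{reduce} now gives Theorem \ref{th1} for $T=2^{-k_0}$. The
scaling $h\mapsto\eta\,h(\eta^nt,x)$ gives it for every $T$. \hfill$\square$

\subsection{Proof of Theorem \ref{th2}}

In view of Theorem \ref{th1}, it remains to treat $n\ge4$. Let $h$ be a weak
solution, and $\mathbf j=\mathbf 1_{\mathcal P}\,h^n\na\Delta h\in L^2$. Let
$\zeta$ be smooth, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. For
$\varphi\in C^\infty(\T)$ and $0<\eta<1$, the chain rule, justified by
mollification, gives
\[
\Big[\int\varphi\,\zeta(h/\eta)\Big]_0^t
=\int_0^t\!\!\int\mathbf j\cdot\Big(\eta^{-2}\zeta''(h/\eta)\,\varphi\na h
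+\eta^{-1}\zeta'(h/\eta)\na\varphi\Big).
\]
The right-hand side is bounded by
\[
C_\varphi\,\eta^{\frac n2-2}\big(1+\|\na h\|_{L^2(L^2)}\big)
\Big(\iint_{\{\eta\le h\le2\eta\}}h^n|\na\Delta h|^2\Big)^{1/2},
\]
which tends to $0$ with $\eta$. So the open sets $\{h(t)>0\}$ and $\{h(0)>0\}$
differ by a null set, and they have the same closure. \hfill$\square$

\appendix
\section*{Appendix: Proof of Proposition \ref{transfer}}
\setcounter{section}{1}
\setcounter{equation}{0}

We raise a hierarchy of ridges in the film, move the liquid through them, and
lower them again. We write $X\lesssim Y$ if $X\le C_a\delta^{-Ca}Y$, where the
constant $C$ in the exponent depends only on $n$. In particular
$|\log\delta|\lesssim1$. The mean of $\varphi$ over a set $E$ is denoted by
$\varphi_E$.

\medskip
\emph{Step 1: The ridges.} Let $\ell_0=\delta^{1-\kappa}$ and $K=1/\ell_0$. Let
$d_0$ be a power of $1/2$ within a factor $2$ of $\delta^{1-(n+1)\kappa}$. The
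spacing, half-width, height and conductance of generation $j$ are
\[
d_j=8^jd_0,\qquad \ell_j=2^j\ell_0,\qquad H_j=K\ell_j^2,\qquad
k_j=H_j^n\frac{\ell_j}{d_j}\simeq4^{(n-1)j}\delta^n .
\]
The mass per unit area $\sigma=H_j\ell_j/d_j\simeq\delta^{1+(n-1)\kappa}$ does
not depend on $j$. Let $J$ be defined by $\delta^a\le d_J<8\delta^a$. Then
$J\lesssim1$ and $H_J\le C\delta^{1/3-\kappa}$. Because $n<4$, the ratio
$d_j^2/k_j$ increases with $j$, and
\begin{equation}\label{gain}
\frac{\delta\,d_j^2}{k_j}\le\frac{\delta}{k_J}
\lesssim\delta^{-1+\frac{4-n}3-10\kappa}\le\delta^{-1+\kappa},\qquad j\le J .
\end{equation}

A \emph{$j$-cell} is a closed square of the grid of mesh $d_j$. Let $\Omega_J$
be the union of the $J$-cells that meet $A$, and $\Omega_{j-1}$ the union of the
$J$-cells that meet $\Omega_j$. Then $\Omega_0\subset A^+$. For $1\le j\le J$,
let $\Gamma_j$ be the union of the edges of the $j$-cells in $\Omega_j$.

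Mollifying the semiconcave function $\dist(\cdot,\Gamma_j)^2$, we find a smooth
$D_j$ with $0\le D_j-\dist(\cdot,\Gamma_j)^2\le\delta^5$ and $\Delta D_j\le4$.
Let $\Theta$ be smooth and convex, with $(u-\delta^5)_+\le\Theta(u)\le u_+$. For
$s\in[0,1]$ set
\[
N_j^s=K\,\Theta(s\ell_j^2-D_j),\qquad
R_j^s=\{\dist(\cdot,\Gamma_j)<\sqrt s\,\ell_j\}.
\]
Then $N_j^0=0$, $\Delta N_j^s\ge-4K$, and
$0\le\pa_sN_j^s\le H_j\mathbf 1_{R_j^s}$.

A \emph{profile of type $(j,s)$} is a smooth function
\[
g=b+\sum_{i<j}N_i^1+N_j^s,\qquad b\ge\delta/2\ \text{on }\T,\quad
b\le2\delta^{1-a}\ \text{on }A^+ .
\]
To such a profile we attach the energy and the weight
\[
\E(\varphi;E)=\int_Eg^n|\na\varphi|^2,\qquad
\omega=1+\sum_{i<j}\frac{d_i}{\ell_i}\mathbf 1_{R_i^1}
+\frac{d_j}{\ell_j}\mathbf 1_{R_j^s}.
\]
On every $j$-cell $Q\subset\Omega_{j-1}$,
\begin{equation}\label{weight}
\int_Q\omega\lesssim d_j^2,\qquad g^n\lesssim k_j\,\omega,\qquad
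0\le\pa_sN_j^s\le\sigma\omega .
\end{equation}

\emph{Step 2: A Poincar\'e inequality.} Let $5Q$ denote the square with the same
centre as $Q$ and five times its side.

\begin{lemma}\label{poinc}
For a profile of type $(j,s)$ and a $j$-cell $Q\subset\Omega_{j-1}$,
\begin{equation}\label{P}
\int_Q\omega\,|\varphi-\varphi_Q|^2\lesssim\frac{d_j^2}{k_j}\,\E(\varphi;5Q).
\end{equation}
If $j\ge2$ and two such cells $Q,\tilde Q$ share a vertex, then
$|\varphi_Q-\varphi_{\tilde Q}|^2\lesssim k_j^{-1}\E(\varphi;\T)$.
\end{lemma}

\noindent{\bf Proof of the lemma.}
Let $\mathcal C$ be a rectangle with sides $\ell\le d\le1$, and let
$E\subset\mathcal C$ have area at least $\delta^4$. Map $\mathcal C$ to the unit
square, and use the embedding $H^1\subset L^{2/a}$ and H\"older's inequality.
This gives
\begin{equation}\label{rect}
\frac1{|E|}\int_E|\varphi-\varphi_{\mathcal C}|^2\lesssim
\frac d\ell\int_{\mathcal C}|\na\varphi|^2 .
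\end{equation}
If $\mathcal C$ is a $1$-cell, the right-hand side is at most
$Ck_1^{-1}\E(\varphi;\mathcal C)$, because $g\ge\delta/2$. We take for $E$ the
whole cell, and then its part within distance $\ell_1$ of the edges. This proves
\eqref{P} for $j=1$.

Let now $j\ge2$. If $s<1/4$, then $R_j^s\subset R_{j-1}^1$, and the last term of
$\omega$ can be dropped together with the ridges of generation $j$. Let $e$ be
an edge of $\Gamma_i$ that carries a ridge. Its half-width is $\ell=\ell_i$ if
$i<j$, and $\ell=\sqrt s\,\ell_j\ge\ell_j/2$ if $i=j$. On
$S=\{\dist(\cdot,e)<\ell\}$ we have
\[
g\ge\delta/4+K\ell\,(\ell-\dist(\cdot,e)).
\]
The \emph{core} $\mathcal C$ of $e$ is the rectangle of size
$(d_i+\ell)\times\ell$ centred on $e$. On it $g\ge cH_i$, so the right-hand side
of \eqref{rect} is at most $Ck_i^{-1}\E(\varphi;S)$.

Consider a point $x$ at distance $r\in(\ell/2,\ell)$ from $e$. Let
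$x'\in\mathcal C$ be the point at distance $r/2$ on the same normal ray. Along
this ray,
\[
|\varphi(x)-\varphi(x')|^2\le\int_0^rg^{-n}\int_{\ell/4}^\ell g^n|\na\varphi|^2,
\qquad
\frac1\ell\int_0^\ell\Big(\int_0^rg^{-n}\Big)dr
\le\frac{C\delta^{2-n}}{K^2\ell^3}.
\]
We integrate over the rays. Since $K^2\ell_i^3d_i\ge64^i\delta^2$ and $n<4$, we
have $\delta^{2-n}/(K^2\ell^3d_i)\le C/k_i$. Hence
\begin{equation}\label{flank}
\frac1{|S|}\int_S|\varphi-\varphi_{\mathcal C}|^2\lesssim k_i^{-1}\E(\varphi;S).
\end{equation}

We attach a number $m(Q')$ to each $i$-cell $Q'\subset Q$. For $i=1$, it is
$\varphi_{Q'}$. For $1<i<j$, it is the mean of $\varphi$ over the core of one
edge of $Q'$. For $i=j$, it is the number attached to one of the $(j-1)$-cells
of $Q$. For $i\ge2$, consider the following rectangles:
\begin{itemize}
\item the cores of the edges of generation $i-1$ contained in $Q'$;
\item the cores of the ridges of generation $i$ that meet $Q'$;
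\item if $i=2$, the $1$-cells of $Q'$.
\end{itemize}
Their number is bounded, and any two are joined by a chain in which consecutive
rectangles overlap on an area at least $\delta^4$. By \eqref{rect}, the squared
difference of any two of their means is $\lesssim k_i^{-1}\E(\varphi;5Q')$.

Let $m_i$ be the function equal to $m(Q')$ on each $i$-cell $Q'\subset Q$.
Summing over the cells, and using \eqref{rect} and \eqref{flank}, we see that
each of
\[
\int_Q|\varphi-m_1|^2,\qquad\int_Q|m_{i-1}-m_i|^2,\qquad
\frac{d_i}{\ell_i}\int_{Q\cap R_i}|\varphi-m_i|^2
\]
is $\lesssim d_j^2k_j^{-1}\E(\varphi;5Q)$. Here $R_i$ stands for $R_i^1$ or
$R_j^s$, and we used that $d_i^2/k_i$ increases. The function $m_i-m_j$ is
constant on $i$-cells, and $(d_i/\ell_i)|Q'\cap R_i|\le C|Q'|$. There are
$J\lesssim1$ generations, so the triangle inequality gives \eqref{P} with $m(Q)$
in place of $\varphi_Q$. As $\omega\ge1$ and $\int_Q\omega\lesssim|Q|$, we may
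replace $m(Q)$ by $\varphi_Q$. The last assertion follows from the same chains,
since the cores that end at the common vertex overlap. \hfill$\square$

\medskip
For the same reason, $\varphi_Q$ can be replaced in \eqref{P} by
$\int\beta\varphi$, where $\beta\le Cd_j^{-2}$ is any probability density on
$Q$. In particular it can be replaced by $0$ if $\varphi$ vanishes on half of
$Q$.

\medskip
\emph{Step 3: A bound on the pressure.}

\begin{lemma}\label{sup}
Let $g$ be of type $(j,s)$, and let $\Omega$ be $\Omega_{j-1}$ or $\Omega_j$.
Let $0<S\le1$ and $P=Sd_j^2/k_j$. Assume that
$|\dv(g^n\na q)|\lesssim S\omega\mathbf 1_\Omega$, and that
$(q^2)_Q\lesssim P^2$ for every $j$-cell $Q\subset\Omega$. Then
$\|q\|_{L^\infty(\T)}\lesssim P+1$.
\end{lemma}

\noindent{\bf Proof of the lemma.}
There is $l_0\lesssim P$ such that $q\le l_0$ on half of each cell. For
$l\ge l_0$, put $Y(l)=\int_\Omega\omega(q-l)_+^2$. By \eqref{P} and the equation
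tested with $(q-l)_+$,
\[
Y(l)\le P'\int_\Omega\omega\,(q-l)_+=-\tfrac12P'\,Y'(l),\qquad
\text{with } P'\lesssim P .
\]
Hence $Y(l_0)\le P'^2\int_\Omega\omega$, and
$Y(l)\le Y(l_0)e^{-2(l-l_0)/P'}$. For $l_1=l_0+P'(1+\delta^{-a})$, it follows
that $\int_{\Omega\cap\{q>l_1\}}\omega\lesssim e^{-2\delta^{-a}}$.

On the other hand, $g\ge\delta/2$ and $q\le l_1$ on a set of area at least
$1/4$. So Stampacchia's estimate \cite{St} gives
\[
\sup q\le l_1+C\delta^{-n}\|\mathbf 1_{\{q>l_1\}}\dv(g^n\na q)\|_{L^2}.
\]
As $\omega\le C\delta^{-1}$, the last term is less than $1$ for small $\delta$.
The same argument applies to $-q$. \hfill$\square$

\medskip
\emph{Step 4: Raising one generation.} Fix $j$, and write $d=d_j$, $k=k_j$,
$\Omega=\Omega_{j-1}$. For each $j$-cell $Q\subset\Omega$, let $\beta_Q$ be the
translate of $\varrho_{d/4}$ to its centre. The ridges will draw their liquid
from these bumps, at rates chosen so that the pressure does not build up from
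cell to cell.

Let $\mathcal H$ be the space of $\varphi\in H^1(\T)$ such that
$\int\beta_Q\varphi=0$ for all $Q$. Given a profile $g$ of type $(j,s)$, let
$q\in\mathcal H$ solve
\[
\int g^n\na q\cdot\na\varphi=-\int\pa_sN_j^s\,\varphi\qquad
\text{for all }\varphi\in\mathcal H .
\]
There are unique numbers $c_Q$ such that
\begin{equation}\label{mult}
\dv(g^n\na q)=\pa_sN_j^s+\sum_Qc_Q\beta_Q .
\end{equation}
We claim that, for every $Q$,
\begin{equation}\label{local}
e_Q:=\E(q;5Q)\lesssim\sigma^2d^4/k .
\end{equation}
We use an exponential weight, in the manner of Agmon \cite{Ag}; see \cite{MP}
for decay under constraints of this kind. Let $x_0$ be the centre of a given
cell, let $L\ge d$, and set
\[
\eta(x)=\exp\Big(-\frac1L\min\big\{|x-x_0|,\
\dist(x,\Omega^c)+\dist(x_0,\Omega^c)\big\}\Big).
\]
Then $\eta(x_0)=1$, $|\na\eta|\le\eta/L$, and $\eta$ is constant off $\Omega$.
Let $\eta_Q$ be its value at the centre of $Q$. Put
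$\psi_Q=\beta_Q/\int\beta_Q^2$ and $\alpha_Q=\int\beta_Q(\eta-\eta_Q)q$. The
function $\eta q-\sum_Q\alpha_Q\psi_Q$ belongs to $\mathcal H$. By \eqref{P} and
\eqref{weight},
\[
\int_Q\omega q^2\lesssim\frac{d^2e_Q}k,\qquad
\int_Qg^nq^2\lesssim d^2e_Q,\qquad
|\alpha_Q|\lesssim\frac dL\,\eta_Q\Big(\frac{e_Q}k\Big)^{1/2},\qquad
\E(\psi_Q;Q)\lesssim k .
\]
Using $\eta q-\sum_Q\alpha_Q\psi_Q$ as a test function, we get
\[
\sum_Q\eta_Qe_Q\le C\int\eta\,g^n|\na q|^2\lesssim
\frac dL\sum_Q\eta_Qe_Q
+\sigma d^2\sum_{Q\cap\Omega_j\ne\emptyset}\eta_Q\Big(\frac{e_Q}k\Big)^{1/2}.
\]
We choose $L\lesssim d$ large enough to absorb the first term on the right. The
cells in the last sum have their centres at distance at least $d_J/4$ from
$\Omega^c$. Therefore
\[
\sum_{Q\cap\Omega_j\ne\emptyset}\eta_Q\le C\frac{L^2}{d^2}+d^{-2}e^{-d_J/4L}
\le C\frac{L^2}{d^2}(1+d_J^{-2})\lesssim1 .
\]
The Cauchy--Schwarz inequality now gives \eqref{local}.

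Testing \eqref{mult} with $\psi_Q$, we deduce that $|c_Q|\lesssim\sigma d^2$. We
also have $(q^2)_Q\lesssim(\sigma d^2/k)^2$. So Lemma \ref{sup} applies with
$S=\sigma$. Together with \eqref{gain}, and with \eqref{mult} tested against
$q$, it yields
\begin{equation}\label{qbound}
\|q\|_{L^\infty}\lesssim\delta^{-1+\kappa},\qquad
\E(q;\T)\lesssim\delta^\kappa .
\end{equation}

We now let $s$ run from $0$ to $1$, and replace the base $b$ by
$b+\sum_Qy_Q(s)\beta_Q$, where $y_Q'=c_Q$ and $y_Q(0)=0$. This is a smooth finite
system of ordinary differential equations, and \eqref{mult} becomes
$\pa_sg=\dv(g^n\na q)$. As long as $g$ is a profile, the change in the base is
$\lesssim\sigma$. The change in its Laplacian is
$\lesssim\sigma/d_0^2\le\delta^{-1+\kappa}$. Letting $s$ run from $1$ to $0$
lowers generation $j$, with the same bounds.

\medskip
\emph{Step 5: Conclusion.} Starting from $b_0$, we raise the generations
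$1,\dots,J$ in turn. We then add $s(b_1-b_0)$ to the base, for $s\in[0,1]$.
Finally we lower the generations $J,\dots,1$.

During the middle phase, $g$ is of type $(J,1)$. We let $q$ solve
$\dv(g^n\na q)=b_1-b_0$, with mean zero on $\Omega_J$. This set is a connected
union of $\lesssim1$ cells. So Lemma \ref{poinc} and the equation give
\[
\int_{\Omega_J}q^2\lesssim k_J^{-1}\E(q;\T)\lesssim
\frac\delta{k_J}\Big(\int_{\Omega_J}q^2\Big)^{1/2}.
\]
Lemma \ref{sup} applies with $S=\delta$, and \eqref{qbound} holds in this phase
too.

At any time, the sum of all the bumps is
$\lesssim J\sigma\lesssim\delta^{1+2\kappa}$. For $a$ small compared with
$\kappa$, and $\delta$ small, this is less than $\delta/4$. By a continuity
argument, $g$ remains a profile and all the differential systems can be solved
to the end. The final value of this sum is $\xi$.

We place the $2J+1$ phases one after the other in $[0,1]$, with smooth changes
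of time that are constant near the junctions. This multiplies $q$ by $O(J)$ and
$\E(q;\T)$ by $O(J^2)$. The ridges have total height at most $2H_J$, and their
Laplacian is at least $-4JK$. The quantities in the proposition are thus
$\lesssim\delta^{-1+\kappa}$ and $\lesssim\delta^\kappa$ respectively. Taking
$a$ small enough gives i), ii) and iii).

The ridges and the functions $\beta_Q$ do not depend on $b_0$ and $b_1$. The
elliptic problems and the differential systems depend continuously on them. This
proves the last assertion. \hfill$\square$

\end{document}
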